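# Embeddings and products in Kondratiev spaces without localization

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorems of Dahlke, Hansen, Schneider and Sickel on continuous embeddings, compact embeddings and pointwise multiplication in Kondratiev spaces. The proof applies Taylor's formula on a cone whose length is proportional to the weight. It uses no extension operator, partition of unity or reduction to model domains. It works on every open set with the cone condition and for every nonempty closed subset of the boundary.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be open, let $M\subset\partial\Omega$ be closed and nonempty, and put $\rho=\min\{1,\operatorname{dist}(\cdot,M)\}$. For $m\in\mathbb N_0$, $a\in\mathbb R$ and $1\le p\le\infty$, the Kondratiev space $\mathcal K^m_{a,p}$ is the Banach space of all $u\in W^{m,1}_{\rm loc}(\Omega)$ with finite norm
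$$\sum_{j=0}^m\|\rho^{j-a}\nabla^ju\|_{L^p(\Omega)}.$$
Here $\nabla^ju$ is the tensor of derivatives of order $j$, with its Euclidean norm. To this space we attach the indices
$$s=m-\frac dp,\qquad \sigma=a-\frac dp .$$
The indices of spaces $X'$ and $X_\nu$ are written $s',\sigma'$ and $s_\nu,\sigma_\nu$.

We assume the **cone condition**: there are $h\in(0,\frac12]$ and $\theta\in(0,\frac\pi2)$ such that, for every $x\in\Omega$, some closed cap $\Sigma_x\subset S^{d-1}$ of angular radius $\theta$ satisfies
$$V_x(r):=\{x+t\omega:0\le t\le r,\ \omega\in\Sigma_x\}\subset\Omega\qquad(0<r\le h).$$
This holds for the domains of generalized polyhedral type and the model domains of [DHSS]; see the appendix. Constants in $\lesssim$ and $\sim$ depend only on $\Omega$, $M$ and the parameters of the spaces.

**Theorem.** Let $X=\mathcal K^m_{a,p}$.

**(A) Embeddings.** Let $X'=\mathcal K^{m'}_{a',q}$ with $p\le q\le\infty$. Then $X\hookrightarrow X'$ if and only if $\sigma\ge\sigma'$ and $s\ge s'$, where $s>s'$ is required if $1<p<q=\infty$.

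**(B) Compactness.** If $\Omega$ is bounded, the embedding in (A) is compact if and only if $\sigma>\sigma'$ and $s>s'$.

**(C) Products.** Let $p<\infty$ and $X_\nu=\mathcal K^{m_\nu}_{a_\nu,p_\nu}$ for $\nu=1,2$. Suppose that
$$m\le\min(m_1,m_2),\quad \frac1p\le\frac1{p_1}+\frac1{p_2},\quad \sigma\le\sigma_1+\sigma_2,\quad s\le\min(s_1,s_2,s_1+s_2).$$
If $s_\nu=0$ and $1<p_\nu<\infty$ for some $\nu$, suppose also that $s<s_1+s_2$. Then
$$\|uv\|_X\lesssim\|u\|_{X_1}\|v\|_{X_2}.$$

**(D) Algebras.** For $p<\infty$, the following are equivalent:

1. $X$ is an algebra under pointwise multiplication.
2. $X\hookrightarrow L^\infty(\Omega)$.
3. $a\ge d/p$, and either $m>d/p$, or $p=1$ and $m=d$.

**(E) Moser inequality.** If $1<p<\infty$, $m\ge1$ and $u,v\in X\cap L^\infty$, then
$$\|uv\|_X\lesssim\|u\|_X\|v\|_\infty+\|u\|_\infty\|v\|_X .$$

Part (C) contains the product estimates of [DHSS, §§5.1.1, 5.1.2, 5.1.4], as the following table shows.

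| Product | Target | Hypotheses | Indices in (C) |
|---|---|---|---|
| $\mathcal K^{m_1}_{a_1,p}\cdot\mathcal K^{m_2}_{a_2,p}$ | $\mathcal K^m_{a_1+a_2-d/p,\,p}$ | $m\le m_1,m_2$; $m>d/p$, or $p=1$ and $m\ge d$ | $0\le s\le s_1,s_2$ |
| $\mathcal K^{m_1}_{a_1,p}\cdot\mathcal K^{m_2}_{a_2,p}$ | $\mathcal K^m_{a_1+a_2-d/p,\,p}$ | $m_1,m_2<d/p$; $m\le m_1+m_2-d/p$ | $s\le s_1+s_2$; $s_\nu<0$ |
| $\mathcal K^m_{a,p}\cdot\mathcal K^m_{a,p}$ | $\mathcal K^m_{b,t}$ | $m<d/p$; $d/t=2d/p-m\le d$; $b\le2a-m$ | $s=s_1+s_2$; $s_\nu<0$ |
| $\mathcal K^m_{a,p}\cdot\mathcal K^m_{0,\infty}$ | $\mathcal K^m_{a,p}$ | $m\ge1$ | $s=s_1\le s_2$; $s_2>0$ |
| $\mathcal K^m_{a,p}\cdot\mathcal K^{m+n}_{a+n,p}$ | $\mathcal K^m_{a,p}$ | $m\ge1$; $n\ge d/p$; $a+n\ge d/p$ | $s=s_1\le s_2$; $s_2>0$ |

The estimates for powers in [DHSS] follow by iterating the first row, or by taking $u=v$ in the second and third.

### Previous results

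Maz'ya and Rossmann [MR] proved sufficient conditions for continuous and compact embeddings on cones, dihedra and polyhedral domains. For domains of polyhedral type, Dahlke, Hansen, Schneider and Sickel [DHSS] proved (A), (B), (E) and, apart from some endpoints, the estimates in the table. They proved the necessity of condition 3 in (D) for a smooth cone and for $\mathbb R^d\setminus\{0\}$. A journal treatment is [HS1]; our comparisons of statements refer to [DHSS].

The proof in [DHSS] constructs a dyadic partition of unity and rescales unweighted embedding and product theorems to obtain the model cases. It then uses a weighted Stein extension theorem, invariance of the spaces under diffeomorphisms, and three decomposition lemmas.

There are two other routes to results of this kind. One identifies the spaces with Sobolev spaces of a conformally changed metric and uses the theory on manifolds, which rests on uniform systems of charts [AIN, Am, P]. The other uses Whitney decompositions, Triebel–Lizorkin spaces and extension operators [HSS, HS2]. These theories also address fractional smoothness, which we do not consider.

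### What is new

The contribution is a direct proof on $\Omega$ that needs none of these constructions. It consists of one pointwise lemma, one integrability estimate and Leibniz's rule. No weighted theorem and no product estimate is quoted.

The proof also gives more than [DHSS]:

- It needs only the cone condition, and $M$ is arbitrary.
- It gives necessity in (D) for every such pair $(\Omega,M)$, including domains with edges.
- It includes the endpoint $b=2a-m$ in the third row of the table.

The individual devices are classical and are credited where they occur. Beyond elementary real and functional analysis, we use three unweighted textbook facts.

- **Sobolev's inequality** [AF, Theorem 4.12]. Under the cone condition, $W^{1,p}(\Omega)\hookrightarrow L^{p^*}(\Omega)$ for $1\le p<d$, where $d/p^*=d/p-1$.
- **Rellich–Kondrachov**, for (B) only [AF, Theorem 6.3]. If $\Omega$ is also bounded, $p\le q$ and $m-m'>d/p-d/q$, then $W^{m,p}(\Omega)\hookrightarrow W^{m',q}(\Omega)$ is compact. The case $p=\infty$ follows from that of large finite $p$.
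- **The maximal theorem**, for (E) only [St, Chapter I]. The Hardy–Littlewood maximal operator $F\mapsto F^*$ is bounded on $L^p(\mathbb R^d)$ for $p>1$.

The first two are also used in [DHSS]. The third replaces the unweighted Moser inequality quoted there.

## 2. The basic estimate

The weight satisfies $0<\rho\le1$ on $\Omega$ and is 1-Lipschitz. Hence
$$\tfrac12\rho(x)\le\rho(y)\le\tfrac32\rho(x)\qquad\text{if }|x-y|\le\tfrac12\rho(x).\tag{1}$$

For $k\ge1$ put $g_k(z)=|z|^{k-d}\mathbf 1_{\{|z|\le1\}}$, so that $g_k\le g_1\in L^1(\mathbb R^d)$. The following lemma is a form of Sobolev's classical cone estimate; compare [AF, Lemma 4.15]. For integral representations in related weighted problems, see [V] and its references.

**Lemma.** Let $u\in W^{m,1}_{\rm loc}(\Omega)$ and $0\le j<m$. For almost every $x\in\Omega$ and all $0<r\le h$,
$$r^j|\nabla^ju(x)|\lesssim r^{-d}\int_{V_x(r)}g_{m-j}\Big(\frac{y-x}r\Big)\big(|u(y)|+r^m|\nabla^mu(y)|\big)\,dy.\tag{2}$$

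*Proof.* Every $\phi\in C^m[0,1]$ satisfies
$$|\phi^{(j)}(0)|\lesssim I:=\int_0^1t^{m-j-1}\big(|\phi(t)|+|\phi^{(m)}(t)|\big)\,dt.\tag{3}$$
Indeed, let $P$ be the Taylor polynomial of $\phi$ of degree $m-1$ at $1$. Taylor's formula gives $|\phi^{(j)}(0)-P^{(j)}(0)|\le I$, and $|\phi-P|\lesssim I$ on $[\frac12,1]$. All norms on polynomials of degree less than $m$ are equivalent, so $|P^{(j)}(0)|\lesssim\int_{1/2}^1|P|\lesssim I$.

For smooth $u$, apply (3) to $\phi(t)=u(x+tr\omega)$ and integrate over $\omega\in\Sigma_x$. By polar coordinates, the right side is at most that of (2). The left side is
$$r^j\int_{\Sigma_x}|(\omega\cdot\nabla)^ju(x)|\,d\omega\sim r^j|\nabla^ju(x)|.$$
This is again equivalence of norms, since a homogeneous polynomial that vanishes on a cap is zero. The constants do not depend on $x$, because the caps are congruent.

For general $u$, take increasing compact sets $E_n\subset\Omega$ whose interiors exhaust $\Omega$. Mollification gives smooth $f_n$ such that $e_n=\mathbf 1_{E_n}\sum_{i\le m}|\nabla^i(f_n-u)|$ has integral at most $2^{-n}$. Then $\sum_n(e_n+g_1*e_n)$ is integrable, so $e_n(x)+(g_1*e_n)(x)\to0$ almost everywhere. At each such $x$ we have $V_x(h)\subset E_n$ for large $n$. Hence (2) passes to the limit for every $r$. ∎

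For $u\in X=\mathcal K^m_{a,p}$ put
$$u_j=\rho^{j-\sigma}|\nabla^ju|,\qquad d\mu=\rho^{-d}dx,\qquad\text{so that}\qquad\|u\|_X=\sum_{j\le m}\|u_j\|_{L^p(\mu)}.$$

**Proposition.** Let $0\le j\le m$ and $p\le q\le\infty$. Suppose that $m-j\ge d/p-d/q$, with strict inequality if $1<p<q=\infty$. Then $\|u_j\|_{L^q(\mu)}\lesssim\|u\|_X$.

*Proof.* Put $k=m-j$. If $k=0$, then $q=p$ and there is nothing to prove. Let $k\ge1$.

*Case 1: $k>d/p-d/q$ or $k\ge d$.* Take $r=h\rho(x)$ in (2). By (1), with $f=u_0+u_m$,
$$u_j(x)\lesssim\int_\Omega H(x,y)f(y)\,d\mu(y),\qquad H(x,y)=\Big(\frac{|x-y|}{\rho(x)}\Big)^{k-d}\mathbf 1_{\{|x-y|\le\rho(x)/2\}}.$$
Define $\tau$ by $1/\tau=1-1/p+1/q$. The assumption of this case says that $g_k\in L^\tau(\mathbb R^d)$. By (1) and the substitutions $z=(y-x)/\rho(x)$ and $z=(x-y)/\rho(y)$,
$$\sup_x\|H(x,\cdot)\|_{L^\tau(\mu)}+\sup_y\|H(\cdot,y)\|_{L^\tau(\mu)}\lesssim\|g_k\|_{L^\tau}<\infty.$$

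We finish as in the proof of Young's inequality. If $q=\infty$, Hölder's inequality gives the claim. Otherwise apply it to the three factors in
$$Hf=(H^\tau f^p)^{1/q}\,(H^\tau)^{1-1/p}\,(f^p)^{1/p-1/q}.$$
This gives $u_j(x)^q\lesssim\|f\|_{L^p(\mu)}^{q-p}\int H(x,y)^\tau f(y)^p\,d\mu(y)$. Integrating against $d\mu(x)$ yields
$$\|u_j\|_{L^q(\mu)}\lesssim\|u_0+u_m\|_{L^p(\mu)}.\tag{4}$$

*Case 2: $k=d/p-d/q<d$.* Here the hypothesis forces $q<\infty$, and so $p<d$. For $|\alpha|<m$ put $w=\rho^{|\alpha|+1-a}\partial^\alpha u$. Since $\rho\le1$ and $|\nabla\rho|\le1$,
$$|w|+|\nabla w|\lesssim\rho^{|\alpha|-a}|\partial^\alpha u|+\rho^{|\alpha|+1-a}|\nabla\partial^\alpha u|.$$
Sobolev's inequality gives $\|w\|_{L^{p^*}(\Omega)}\lesssim\|u\|_X$. Thus, whenever $p<d$ and $m\ge1$,
$$\mathcal K^m_{a,p}\hookrightarrow\mathcal K^{m-1}_{a-1,p^*}.$$
This step preserves $\sigma$ and lowers $d/p$ by one. Since $d/p=k+d/q>k$, we may apply it $k$ times. We obtain $X\hookrightarrow\mathcal K^j_{a-k,q}$, which gives the claim. ∎

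With $q=p$, estimate (4) also shows that the derivatives of orders $0$ and $m$ alone give an equivalent norm. This is the result of [DHSS, §2.6].

## 3. Embeddings

**Sufficiency in (A).** We have $m-m'\ge d/p-d/q\ge0$, and the Proposition applies to every $j\le m'$. Since $\rho\le1$ and $\sigma'\le\sigma$,
$$\|u\|_{X'}\le\sum_{j\le m'}\|u_j\|_{L^q(\mu)}\lesssim\|u\|_X.$$

**Sufficiency in (B).** We split off a neighbourhood of $M$, as in [MR, Lemma 4.1.4]. Let $(f_n)$ be a sequence in the unit ball of $X$, and let $0<\delta<1$. By the Proposition, the part of $\|f_n\|_{X'}$ over $\{\rho<\delta\}$ is $O(\delta^{\sigma-\sigma'})$, uniformly in $n$.

Choose $\chi\in C_c^\infty(\mathbb R^d\setminus M)$ equal to $1$ near the compact set $\overline\Omega\cap\{\rho\ge\delta\}$. Then $(\chi f_n)$ is bounded in $W^{m,p}(\Omega)$, so a subsequence converges in $W^{m',q}(\Omega)$. Along this subsequence, the part of $\|f_n-f_l\|_{X'}$ over $\{\rho\ge\delta\}$ tends to zero. A diagonal subsequence for $\delta=\frac12,\frac13,\dots$ is therefore Cauchy in $X'$.

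**Necessity in (A) and (B).** We use the usual scaling test. Fix $0\ne\psi\in C_c^\infty(B(0,1))$. If $B(x,r)\subset\Omega$ and $r\le\rho(x)/2$, put $\psi_{x,r}=\psi((\cdot-x)/r)$. By (1),
$$\|\psi_{x,r}\|_X\sim\rho(x)^{m-a}r^{d/p-m},\qquad\text{hence}\qquad\frac{\|\psi_{x,r}\|_{X'}}{\|\psi_{x,r}\|_X}\sim\rho(x)^{\sigma-\sigma'}\Big(\frac r{\rho(x)}\Big)^{s-s'}.\tag{5}$$

Consider two sequences of such balls. In the first, $x$ is fixed and $r\to0$. In the second, $r\sim\rho(x)\to0$. The second exists because there are $z\in\Omega$ with $\rho(z)\to0$, and each cone $V_z(h\rho(z))$ contains a ball of radius $c\rho(z)$, for a fixed $c\in(0,\frac14]$.

If $X\hookrightarrow X'$, the ratio (5) is bounded along both sequences. Thus $s\ge s'$ and $\sigma\ge\sigma'$. The functions $\psi_{x,r}/\|\psi_{x,r}\|_X$ tend to zero in measure, so a compact embedding forces the ratio to tend to zero. Then both inequalities are strict.

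It remains to exclude $1<p<q=\infty$ with $m-m'=d/p$. In this case $d\ge2$, and the classical counterexample applies. Translate so that $0\in\Omega$. Take $\chi\in C_c^\infty(\Omega\cap B(0,\frac14))$ equal to $1$ near $0$, and put
$$L(x)=\log\log(1/|x|),\qquad w=\chi\,x_1^{m'}L.$$
For $\beta\ne0$ we have $|\partial^\beta L|\lesssim|x|^{-|\beta|}/\log(1/|x|)$. So near $0$, all derivatives of $w$ of order at most $m$ are
$$O\big(L+|x|^{-d/p}/\log(1/|x|)\big).$$
They lie in $L^p$ because $p>1$. They are the weak derivatives because almost every line parallel to an axis misses $0$. Thus $w\in X$. But $\partial_1^{m'}w=m'!\,L+O(1)$ is unbounded near $0$, so $w\notin X'$. ∎

## 4. Products

Leibniz's rule gives
$$|\nabla^n(uv)|\lesssim\sum_{i+j=n}|\nabla^iu|\,|\nabla^jv|\qquad(n\le m).\tag{6}$$
It is valid for $u,v\in W^{m,1}_{\rm loc}$ as soon as all the products on the right are locally integrable. This follows by induction from the first-order product rule [GT, (7.18)]. It therefore suffices to estimate these products.

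**Proof of (C).** We choose Hölder exponents as in the unweighted case; compare [BH, §6]. Put $u_i=\rho^{i-\sigma_1}|\nabla^iu|$ and $v_j=\rho^{j-\sigma_2}|\nabla^jv|$. By (6) and $\sigma\le\sigma_1+\sigma_2$, it suffices to show
$$\|u_iv_j\|_{L^p(\mu)}\lesssim\|u\|_{X_1}\|v\|_{X_2}\qquad(i+j\le m).$$
The Proposition bounds $u_i$ in $L^{q_1}(\mu)$ and $v_j$ in $L^{q_2}(\mu)$ whenever
$$\frac d{q_1}\in I_1=\Big[(i-s_1)_+,\frac d{p_1}\Big],\qquad\frac d{q_2}\in I_2=\Big[(j-s_2)_+,\frac d{p_2}\Big].$$
Here the left endpoint of $I_1$ is deleted if $i=s_1$ and $1<p_1<\infty$, and likewise for $I_2$. Both intervals are nonempty. By Hölder's inequality, we need only check that $d/p\in I_1+I_2$.

The right endpoint of $I_1+I_2$ belongs to it and is at least $d/p$. The left endpoint is
$$\lambda=\max\{0,\ i-s_1,\ j-s_2,\ i+j-s_1-s_2\}\le m-s=d/p.$$
This finishes the proof unless an endpoint was deleted, say $i=s_1$ and $1<p_1<\infty$. In that case $s<s_1+s_2$. For $s_1=0$ this is the extra hypothesis, and for $s_1>0$ it follows from $s\le s_2$. Since $d/p>0$, we get
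$$\lambda=(i+j-s_1-s_2)_+<d/p,$$
and again $d/p\in I_1+I_2$. ∎

**Proof of (D).** Since $L^\infty=\mathcal K^0_{0,\infty}$, statements 2 and 3 are equivalent by (A). Statement 3 implies 1 by (C) with $X_1=X_2=X$.

To deduce 2 from 1, we use the standard spectral radius argument. By the closed graph theorem and uniform boundedness, there is $C>0$ with $\|uv\|_X\le C\|u\|_X\|v\|_X$. If $\|u\|_X\le1/C$, then
$$\|\rho^{-a}u^n\|_{L^p(\Omega)}\le\|u^n\|_X\le1/C\qquad\text{for all }n\ge1.$$
Letting $n\to\infty$ shows that $|u|\le1$ almost everywhere. ∎

**Proof of (E).** We optimize the radius in (2), following the idea of Hedberg [He] and the pointwise interpolation inequalities of Maz'ya and Shaposhnikova [MS].

By homogeneity, assume $\|u\|_\infty=\|v\|_\infty=1$. Put
$$F=\sum_{j\le m}\rho^{j-a}\big(|\nabla^ju|+|\nabla^jv|\big),$$
extend $F$ by zero, and let $N=\rho^aF^*$. Almost everywhere, $N$ is finite and dominates every $\rho^j|\nabla^ju|$ and $\rho^j|\nabla^jv|$ with $j\le m$. We claim that, almost everywhere,
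$$\rho^{i+j}|\nabla^iu|\,|\nabla^jv|\lesssim N\qquad(i+j\le m).\tag{7}$$

Where $N\le1$, the left side is at most $N^2\le N$.

Where $N(x)>1$, apply (2) with $r=\varepsilon h\rho(x)$ and $\varepsilon=N(x)^{-1/m}$. Summing over the shells $2^{-l-1}r<|y-x|\le2^{-l}r$, $l\ge0$, shows that
$$r^{-d}\int g_1\Big(\frac{y-x}r\Big)F(y)\,dy\lesssim F^*(x).$$
By (1), $r^m|\nabla^mu(y)|\lesssim\varepsilon^m\rho(x)^aF(y)$ on $V_x(r)$. So for $i<m$,
$$\varepsilon^i\rho(x)^i|\nabla^iu(x)|\lesssim1+\varepsilon^mN(x)=2.$$
Thus $\rho^i|\nabla^iu|\lesssim N^{i/m}$, which we already know for $i=m$. The same holds for $v$. Hence the left side of (7) is $\lesssim N^{(i+j)/m}\le N$.

Now (6), (7) and the maximal theorem give
$$\|uv\|_X\lesssim\|F^*\|_{L^p}\lesssim\|F\|_{L^p}\le\|u\|_X+\|v\|_X.\qquad∎$$

## Appendix. The domains of [DHSS] satisfy the cone condition

This standard fact is remarked in [DHSS, §2.2]. We include a verification.

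For the model domain $\mathbb R^d\setminus\mathbb R^\ell$, $0\le\ell<d$, point the cone away from the subspace.

A domain $D$ of polyhedral or generalized polyhedral type is a finite union of pieces of two kinds. It suffices to find, for each piece, cones in $D$ of a uniform size at all of its points.

The first kind is $D\cap U$, where $U$ is a ball and $\partial D$ is smooth near $\overline U$. Uniform cones exist by compactness.

The second kind is the image of one of four bounded models under a diffeomorphism that is smooth and nondegenerate up to the boundary. Three of the models are a truncated circular cone, the intersection of a circular cone with the unit cube, and the unit cube. These are Lipschitz domains, so they satisfy the cone condition. The fourth is
$$Q=\{t(z,1):z\in G,\ 0<t<1\}\subset\mathbb R^3,$$
where $G$ is a bounded curvilinear polygon without cusps or slits. Each point of $G$ lies in a convex open subset of $G$ containing a disc of fixed radius: slightly thicken its planar cone. The pyramids over these subsets cover $Q$. They are convex, have bounded diameter, and contain balls of a fixed radius. Joining a point to such a ball gives the required cone.

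Finally, such a diffeomorphism $\eta$ preserves the cone condition. Choose a closed ball $B\subset V_x(h)-x$ of fixed radius. As $t\to0$, the maps $z\mapsto(\eta(x+tz)-\eta(x))/t$ converge in $C^1(B)$ to $D\eta(x)$, uniformly in $x$. By the inverse function theorem, for $0<t\le t_0$ their images contain a common ball $B'$, with $t_0$ and the radius of $B'$ independent of $x$. The sets $\eta(x)+tB'$, $0\le t\le t_0$, lie in the image domain, and their union contains a cone of fixed size.
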